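# Recovery of singularities from generalized cone Radon transforms without the Bolker assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Radon transform over the surfaces of revolution $x_n=Eq(|\mathbf x'-\mathbf x_0|)$ in $\mathbb R^n$. Webber and Quinto proved, for $g=q'/q>0$, that it satisfies the Bolker assumption exactly when $g'$ never vanishes, and deduced that it then recovers the visible singularities. We show that this assumption is not needed to recover singularities of compactly supported distributions. Suppose that $|g|=v$ has finitely many roots, and that each has finite order or lies in an interval on which $g$ is strictly monotone. Then singularities whose slope has length $v$ are recoverable if and only if $v$ is interior to the range of $|g|$. In that case they are recovered with the optimal Sobolev order $(n-1)/2$, for every smooth nowhere zero weight. For $q'>0$, infinitely many roots of finite order, bounded away from $0$, cost an arbitrarily small additional loss. We give examples showing that this loss can occur, and that a single flat root can make recovery impossible.

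## 1. Introduction

This paper concerns the transform $R$ which integrates a compactly supported function on the half-space $x_n>0$ over the generalized cones $x_n=Eq(|\mathbf x'-\mathbf x_0|)$. The profile $q(r)=r$ arises in Compton Scattering Tomography (CST), and $q(r)=r/\sqrt{1+r^2}$ arises in Bragg Scattering Tomography (BST).

Webber and Quinto [15, Theorem 3.1] showed that $R$ is an elliptic Fourier Integral Operator (FIO) of order $(1-n)/2$. Assuming $g=q'/q>0$, they proved that the Bolker assumption holds if and only if $g'$ has no zeros. Under this condition they recovered the visible singularities in the Sobolev scale [15, Theorem 3.8]. For a sinusoidal profile which violates it, they predicted and observed artefacts.

The Bolker assumption forces each equation $g(r)=v$ to have at most one root, counted with multiplicity. Our main theorem allows any finite number of roots, of any finite multiplicity, and it places no sign condition on $g$. It also allows flat roots near which $g$ is strictly monotone. Singularities are still recovered with the Sobolev order $(n-1)/2$, and a bounded linear operator reconstructs them in their correct positions. This applies to every polynomial profile and to the sinusoidal profile of [15]. One might hope that the same holds for all smooth profiles. We prove that it does not, even when $q'>0$.

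Work subsequent to [15] has mostly treated other geometries. In [14], Webber, Holman and Quinto characterize the Bolker condition for surfaces of revolution centered on generalized cylinders. In [2], Ambartsoumian et al. classify the folds, cusps and blowdowns of transforms over quadrics. Upper Sobolev bounds for degenerate FIO are surveyed in [7], whereas our problem is one of lower bounds. When the left projection is not injective, singularities can cancel in the data [12, 13]. Stefanov and Uhlmann [13] showed, for a model of radar imaging, that compact support can prevent this. We use the same principle, but we must also handle points at which the projection drops rank.

For convolution operators, recovery of smoothness amounts to invertibility in the sense of Ehrenpreis [5], [9, Chapter 16]. The closest Fourier lower bound we know is that of Fan and Liu [6], who treat convex phases of finite type and show that their pointwise bound fails at an inflection point. We prove a bound in the sense of distributions which needs only a sign change of the derivative of the phase. It is modeled on Hermite's use of the Bezoutian to count real roots (see [10]). The positivity used in Lemma 3.6 goes back to Bruna, Nagel and Wainger [4] and is also used in [6]. Our compactness argument follows Beurling's method of weak limits [3] and Hörmander's localizations at infinity [9, Chapter 10]. Passing from supremum estimates to $L^2$ estimates is familiar from sampling theory [1].

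Section 2 fixes notation. Section 3 states and proves the main results. Section 4 gives applications and the two counterexamples, one of which uses a lemma proved in Appendix A.

## 2. Microlocal definitions

We write $\mathcal D$, $\mathcal D'$ and $\mathcal E'$ for test functions, distributions and compactly supported distributions. Let $e_\zeta(z)=e^{iz\cdot\zeta}$ and $\hat u(\zeta)=\langle u,e_{-\zeta}\rangle$. Let $\langle\zeta\rangle=1+|\zeta|$, so that $\langle\zeta+\eta\rangle\le\langle\zeta\rangle\langle\eta\rangle$. For a cone $\Gamma\subset\mathbb R^n$ put
$$\|u\|_{\alpha,\Gamma}^2=\int_\Gamma|\hat u(\zeta)|^2\langle\zeta\rangle^{2\alpha}\,d\zeta .$$
For $\Gamma=\mathbb R^n$ this defines the norm $\|u\|_\alpha$ of $H^\alpha$.

**Definition 2.1.** A covector $(z,\zeta)$ lies outside the *Sobolev wavefront set* $\mathrm{WF}^\alpha(u)$ if $\|\chi u\|_{\alpha,\Gamma}<\infty$ for some $\chi\in\mathcal D$ with $\chi(z)\ne0$ and some conic neighborhood $\Gamma$ of $\zeta$. It lies outside $\mathrm{WF}(u)$ if one pair $\chi,\Gamma$ works for all $\alpha$.

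For $u\in\mathcal E'(\mathbb R^n)$, a partition of unity shows that $\mathrm{WF}^\alpha(u)$ misses $\mathbb R^n\times\{\zeta\}$ if and only if $\|u\|_{\alpha,\Gamma}<\infty$ for some conic neighborhood $\Gamma$ of $\zeta$. The same holds for $\mathrm{WF}(u)$, with one $\Gamma$ for all $\alpha$.

**Definition 2.2.** An FIO from $X$ to $Y$ with canonical relation $\mathcal C$ satisfies the *Bolker assumption* if the left projection $\Pi_L:\mathcal C\to T^*Y$ is an injective immersion.

**Theorem 2.3** (Malgrange division, [8, Theorem 7.5.6]). *Let $h(y,u)$ be smooth and complex valued near the origin of $\mathbb R\times\mathbb R^k$, and suppose that $h(\cdot,0)$ vanishes to order exactly $m$ at $0$. Every smooth function can be written near the origin as $Q(y,u)h(y,u)+\sum_{l<m}c_l(u)y^l$, with $Q$ and $c_l$ smooth.*

We also use stationary and nonstationary phase [8, Section 7.7], and the following consequences of the Banach–Steinhaus theorem. Suppose that a sequence $U_\nu\in\mathcal D'(\Omega)$ is bounded on each test function. Then on each compact set it is bounded by a multiple of one $C^L$ norm, and it has a convergent subsequence. If $U_\nu\to U$ in $\mathcal D'$ and $a_\nu\to a$ in $\mathcal D$, then $\langle U_\nu,a_\nu\rangle\to\langle U,a\rangle$.

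## 3. The Main Theorem

Let $n\ge2$, $X=\mathbb R^{n-1}\times(0,\infty)$ and $Y=(0,\infty)\times\mathbb R^{n-1}$. As in [15], we assume that
$$q\in C([0,\infty))\cap C^\infty((0,\infty)),\qquad q(0)=0,\qquad q(r)>0\ \text{ for } r>0. \tag{3.1}$$
Throughout,
$$g=q'/q,\qquad \mu=\tfrac{n-1}{2}.$$
Let $S(E,\mathbf x_0)=\{\mathbf x\in X:x_n=Eq(|\mathbf x'-\mathbf x_0|)\}$. For a nowhere zero weight $w\in C^\infty(Y\times X)$, define
$$R_wf(E,\mathbf x_0)=\int_{S(E,\mathbf x_0)}w(E,\mathbf x_0,\mathbf x)f(\mathbf x)\,dS(\mathbf x),\qquad R=R_1 .$$
By [15, Theorem 3.1 and Remark 3.2], $R_w:\mathcal E'(X)\to\mathcal D'(Y)$ is an elliptic FIO of order $-\mu$.

The *slope* of $(\mathbf x,\xi)\in T^*X$, with $\xi_n\neq0$, is the vector $-\xi'/(x_n\xi_n)$. The slope of $\eta\,dE+\xi'\cdot d\mathbf x_0\in T^*Y$, with $\eta\neq 0$, is $-\xi'/(E\eta)$. In either space, $\Sigma_{\mathbf v}$ denotes the set of covectors of slope $\mathbf v\in\mathbb R^{n-1}$. The conormal to $S(E,\mathbf x_0)$ above $\mathbf x'=\mathbf x_0+r\omega$, $|\omega|=1$, has slope $g(r)\omega$. Thus $\mathbf v$ is *visible* exactly when $|\mathbf v|$ is in the range of $|g|$.

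**Definition 3.1.** For $v>0$, a *root of level $v$* is a zero of $|g|-v$ in $(0,\infty)$. The level $v$ is *tame* if it has finitely many roots and each of them either is a zero of finite order or has a neighborhood on which $g$ is strictly monotone.

**Theorem 3.2.** *Let $q$ satisfy (3.1), and let $w$ be smooth and nowhere zero.*

**(i)** *$R_w$ satisfies the Bolker assumption if and only if $g>0$ and $g'<0$ on $(0,\infty)$.*

**(ii)** *Let $\mathbf v\ne0$, and suppose that the level $|\mathbf v|$ is tame. The following are equivalent.*

- **(a)** *$|\mathbf v|$ is an interior point of the range of $|g|$.*
- **(b)** *For all $f\in\mathcal E'(X)$ and $\alpha\in\mathbb R$, if $\mathrm{WF}^\alpha(f)$ meets $\Sigma_{\mathbf v}$, then $\mathrm{WF}^{\alpha+\mu}(R_wf)$ meets $\Sigma_{\mathbf v}$.*
- **(c)** *For all $f\in\mathcal E'(X)$, if $\mathrm{WF}(f)$ meets $\Sigma_{\mathbf v}$, then $\mathrm{WF}(R_wf)$ meets $\Sigma_{\mathbf v}$.*

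**(iii)** *For every $\mathbf v\neq0$, statement (b) is false if $\mu$ is replaced by a smaller number.*

Our second theorem allows infinitely many roots.

**Theorem 3.3.** *Let $q$ and $w$ be as above, with $g>0$, and let $\mathbf v\ne0$. Suppose that the roots of level $|\mathbf v|$ have finite order and do not accumulate at $0$. Let $\varepsilon>0$. Then (a), (c), and (b) with $\mu+\varepsilon$ in place of $\mu$, are equivalent.*

**Remark 3.4.** Part (i) is the criterion of [15], with the positivity of $g$ now derived rather than assumed. The substance of Theorem 3.2 is part (ii). Statements (b) and (c) involve all covectors of one slope, because several singularities may contribute to one covector in the data. Corollary 3.11 recovers the individual positions.

If $q$ is real analytic on $[0,\infty)$ and $q'>0$ on $(0,\infty)$, then $g(r)\to\infty$ as $r\to0$, so Theorem 3.3 applies to every $\mathbf v\neq0$. Example 4.3 shows that both theorems fail if arbitrary flat roots are admitted. Example 4.4 shows that Theorem 3.3 fails for $\varepsilon=0$.

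### 3.1. Logarithmic coordinates and proof of Theorem 3.2(i)

Put $F(\mathbf x',t)=f(\mathbf x',e^t)$ and $TF(z)=R_wf(e^{z_n},z')$. For $y\in\mathbb R\setminus0$ and $\mathbf y\in\mathbb R^{n-1}\setminus0$, put
$$\phi(y)=\log q(|y|),\qquad \gamma(\mathbf y)=(\mathbf y,\phi(|\mathbf y|)).$$
Then
$$TF(z)=\int W(z,\mathbf y)F(z+\gamma(\mathbf y))\,d\mathbf y,\qquad W=w\,\big(1+g(|\mathbf y|)^2e^{2(z_n+\phi(|\mathbf y|))}\big)^{1/2}. \tag{3.2}$$
The function $W$ is smooth and nowhere zero. The map $\gamma$ is proper, since $\phi(y)\to-\infty$ as $y\to0$. In these coordinates the covectors of slope $\mathbf v$, in both spaces, are
$$\zeta=\lambda(-\mathbf v,1),\qquad\lambda\ne0 .$$

Let $\mathcal G(r\omega)=g(r)\omega$, which is the gradient of $\phi(|\mathbf y|)$. The canonical relation of $T$ consists of the points $(z,\zeta;z+\gamma(\mathbf y),\zeta)$ with $\zeta=\lambda(-\mathcal G(\mathbf y),1)$. The Bolker assumption therefore says that $\mathcal G$ is an injective immersion. The eigenvalues of $D\mathcal G$ are $g'(r)$ and, with multiplicity $n-2$, $g(r)/r$. So the conditions $g>0$ and $g'<0$ are sufficient.

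Conversely, if $\mathcal G$ is an immersion then $g'$ has no zeros. Since $\int_r^1g\to+\infty$ as $r\to0$, it follows that $g'<0$ and $g(0+)=\infty$. If $g$ is not everywhere positive, there are $r_1<r_2$ with $g(r_1)=-g(r_2)$. Then $\mathcal G(r_1\omega)=\mathcal G(-r_2\omega)$, and $\mathcal G$ is not injective. ∎

### 3.2. Oscillatory integrals in one dimension

In this subsection $\lambda_\nu\to+\infty$, $v_\nu\to v$, and
$$U_\nu(y)=e^{i\lambda_\nu(\phi(y)-v_\nu y)} .$$
If $\phi'-v$ has no zero on the support of a test function $a$, then $\langle U_\nu,a\rangle=O(\lambda_\nu^{-\infty})$. The first lemma is the source of our lower bounds. It needs no nondegeneracy.

**Lemma 3.5.** *Suppose that $\phi'-v$ changes sign at an isolated zero $y_*$. Let $\kappa$ be a real test function, equal to $1$ near $y_*$ and supported in an interval containing no other zero. Then*
$$\lambda_\nu\iint U_\nu(y)\overline{U_\nu(t)}\;\frac{\phi'(y)-\phi'(t)}{y-t}\,\kappa(y)\kappa(t)\,dy\,dt\longrightarrow\pm2\pi. \tag{3.3}$$

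*Proof.* Applying $\partial_y+\partial_t$ to $U_\nu(y)\overline{U_\nu(t)}$ multiplies it by $i\lambda_\nu(\phi'(y)-\phi'(t))$. The same vector field annihilates $y-t$. We integrate by parts on $|y-t|>\epsilon$, where there are no boundary terms, and let $\epsilon\to0$. The left side of (3.3) becomes
$$i\ \mathrm{p.v.}\!\iint U_\nu(y)\overline{U_\nu(t)}\,\frac{\kappa'(y)\kappa(t)+\kappa(y)\kappa'(t)}{y-t}\,dy\,dt=-2\operatorname{Im}\int\kappa'(t)Z_\nu(t)\,dt,$$
where
$$Z_\nu(t)=\mathrm{p.v.}\!\int U_\nu(y)\overline{U_\nu(t)}\,\frac{\kappa(y)}{y-t}\,dy .$$

For $t\in\operatorname{supp}\kappa'$, split this integral with a cutoff of small fixed width around $y=t$. The part away from $t$ tends to zero uniformly. Indeed, an $\epsilon$-neighborhood of $y_*$ contributes $O(\epsilon)$, and the phase is nonstationary elsewhere.

Near $t$ we may use $s=\phi(y)-\phi(t)-v_\nu(y-t)$ as the variable. For test functions $h$ in a bounded set, $\mathrm{p.v.}\int e^{i\lambda s}h(s)\,ds/s\to i\pi h(0)$ uniformly. Hence
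$$Z_\nu(t)\to i\pi\,\kappa(t)\operatorname{sgn}(\phi'(t)-v)$$
uniformly on $\operatorname{supp}\kappa'$. Because of the sign change, $\int\kappa\kappa'\operatorname{sgn}(\phi'-v)\,dt=\mp1$. ∎

The next lemma deals with flat roots near which $g$ is monotone.

**Lemma 3.6.** *Let $\theta$ be smooth on an open interval $J\subset(-1,1)$ containing $0$, with $\theta'$ strictly increasing and $\theta(0)=\theta'(0)=0$. Let $\kappa\in\mathcal D(J)$ be nonincreasing in $|y|$ on each side of $0$. Suppose that $\kappa=1$ on an open interval $J_0\ni0$ at whose endpoints $\theta>1$. If $b\in\mathcal D(J_0)$ and $b(0)=b'(0)=0$, then*
$$\Big|\int e^{i\theta}b\,dy\Big|\le C\|b''\|_\infty|Z|,\qquad Z=\int e^{i\theta}(1-y^2)\kappa\,dy,$$
*where $C$ is an absolute constant.*

*Proof.* On each side of $0$ define $x=x_\pm(h)\ge0$ by $\theta(\pm x)=h$. This function is increasing and concave, and $x(0)=0$. In particular $hx'(h)\le x(h)$. Let $h_1=h_{1,\pm}>1$ be the value of $\theta$ at the corresponding endpoint of $J_0$. Put
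$$A=(1-x^2)\kappa(\pm x)\,x',\qquad p=x\,(x')^2 .$$
Then $Z=\sum_\pm\int_0^\infty e^{ih}A\,dh$. The function $A$ is nonnegative and nonincreasing, and $-A'\ge2p$ on $(0,h_1)$. Since $h^2A(h)\to0$ as $h\to0$, integration by parts gives
$$\operatorname{Im}Z=\sum_\pm\int_0^\infty(1-\cos h)(-A')\,dh\ge2\sum_\pm\int_0^{h_1}(1-\cos h)\,p\,dh .$$
If $1\le h\le h_1$ and $h-\frac12\le t\le h$, concavity gives $p(h)\le2p(t)$. Hence $p(h)\le C\int_{h-1/2}^h(1-\cos t)p(t)\,dt$, and so
$$x'(1)^3\le p(1)\le C|Z|,\qquad\int_1^{h_1}p\,dh\le C|Z|. \tag{3.4}$$
By the second mean value theorem,
$$\operatorname{Re}Z\ge\sum_\pm\big(\tfrac23(\cos1)\,x_\pm(1)-2x_\pm'(1)\big).$$
Together with (3.4) and $|Z|\le2$, this shows that $x_\pm(1)^3\le C|Z|$.

Now let $\|b''\|_\infty\le1$, so that $|b(y)|\le y^2$ and $|b'(y)|\le|y|$. Estimate directly on $(0,1)$ and integrate by parts on $(1,h_1)$. This gives
$$\Big|\int_0^{h_1}e^{ih}b(\pm x)x'\,dh\Big|\le2x(1)^3+\int_1^{h_1}p\,dh+\int_1^{h_1}x^2(-x'')\,dh .$$
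After one more integration by parts, the last integral is at most $x(1)^3+2\int_1^{h_1}p\,dh$. All terms are therefore bounded by $C|Z|$. ∎

**Proposition 3.7.** *Let $\Omega\subset\mathbb R\setminus0$ be open. Suppose that $\phi'-v$ has finitely many zeros in $\Omega$ and changes sign at one of them. Suppose also that each zero has finite order or has a neighborhood on which $\phi'$ is strictly monotone. Then, along a subsequence, there are numbers $k_\nu\ge c\lambda_\nu^{-1/2}$, with $c>0$, such that*
$$U_\nu/k_\nu\to U\ne0\ \text{ in }\mathcal D'(\Omega),\qquad(\phi'-v)U=0 .$$

*Proof.* At each zero $y_j$ choose a cutoff $\kappa_j$ of small support, equal to $1$ near $y_j$ and nonincreasing away from $y_j$. Let $a_1,\dots,a_{L_0}$ be the functions $(y-y_j)^l\kappa_j$. Here we take $0\le l<m$ if $y_j$ has finite order $m$, and $0\le l\le2$ otherwise. Put
$$k_\nu=\lambda_\nu^{-1}+\sum_i|\langle U_\nu,a_i\rangle| .$$
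We claim that
$$|\langle U_\nu,a\rangle|\le C_ak_\nu\qquad\text{for each }a\in\mathcal D(\Omega). \tag{3.5}$$
By nonstationary phase it suffices to consider $\tilde\kappa a$, where $\tilde\kappa=1$ near one zero $y_j$ and $\tilde\kappa$ has arbitrarily small support. For the same reason, we may replace $\kappa_j$ by $\tilde\kappa$ in the $a_i$, with errors $O(\lambda_\nu^{-\infty})$.

If $y_j$ has finite order $m$, Theorem 2.3 gives
$$a(y)=Q(y,u)(\phi'(y)-u)+\sum_{l<m}c_l(u)(y-y_j)^l$$
near $(y_j,v)$. Take $u=v_\nu$ and use
$$U_\nu'=i\lambda_\nu(\phi'-v_\nu)U_\nu. \tag{3.6}$$
The first term contributes $O(\lambda_\nu^{-1})$ and the others contribute $O(k_\nu)$.

If $\phi'$ is strictly monotone near $y_j$, we may assume, after complex conjugation, that it increases. Let $c_\nu\to y_j$ solve $\phi'(c_\nu)=v_\nu$. The first order Taylor polynomial of $a$ at $c_\nu$ contributes $O(k_\nu)$. To the remainder we apply Lemma 3.6, with the origin moved to $c_\nu$ and
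$$\theta(y)=\lambda_\nu\big(\phi(c_\nu+y)-\phi(c_\nu)-v_\nu y\big).$$
For large $\nu$ this bounds its contribution by $C|\langle U_\nu,(1-(y-c_\nu)^2)\kappa_j\rangle|\le Ck_\nu$. This proves (3.5).

By Banach–Steinhaus, $|\langle U_\nu,a\rangle|\le Ck_\nu\|a\|_{C^L}$ for $a$ supported in a fixed compact set. The kernel in (3.3) is a smooth function independent of $\nu$. Applying the bound in each variable and using Lemma 3.5, we obtain $1\le C\lambda_\nu k_\nu^2$ for large $\nu$.

Let $U$ be the limit of a subsequence of $U_\nu/k_\nu$. Since $\lambda_\nu k_\nu\to\infty$, we have $\sum_i|\langle U,a_i\rangle|=1$, so $U\neq0$. Dividing (3.6) by $\lambda_\nu k_\nu$ gives $(\phi'-v)U=0$. ∎

### 3.3. Sobolev stability: (a) implies (b) and (c)

Fix a compact set $K\subset\mathbb R^n$. Fix a slope $\mathbf v_0=v_0\omega_0$, $|\omega_0|=1$, such that $v_0$ is tame and satisfies (a).

The zeros $y_j$ of $\phi'-v_0$ in $\mathbb R\setminus0$ are the numbers $r\operatorname{sgn}g(r)$, where $r$ is a root of level $v_0$. Near them $\phi'(y)=|g(|y|)|$. By (a), $|g|-v_0$ takes both signs. Hence $\phi'-v_0$ changes sign at some $y_j$.

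Choose $\chi\in\mathcal D(\mathbb R^n)$ equal to $1$ near each of the sets $K-\gamma(y_j\omega_0)$. Next choose an open interval $I\Subset(0,\infty)$ which contains every $|y_j|$ and the compact set
$$\{|\mathbf y|:\gamma(\mathbf y)\in K-\operatorname{supp}\chi\}. \tag{3.7}$$
Let $\Omega=\{y:|y|\in I\}$. Finally, choose a small closed ball $V$ about $\mathbf v_0$, with $0\notin V$, such that for every $v\omega\in V$:

- the hypotheses of Proposition 3.7 hold for $v$ on $\Omega$;
- $\chi=1$ near $K-\gamma(y\omega)$ for each zero $y\in\Omega$ of $\phi'-v$.

This is possible. For $v$ near $v_0$, the zeros in $\overline\Omega$ lie in small intervals about the $y_j$. On each such interval, either some derivative of $\phi'$ of positive order has no zeros, or $\phi'$ is strictly monotone. The sign change persists as well.

We first estimate $\hat F$ at frequencies where it has a weighted maximum.

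**Lemma 3.8.** *For each $N>0$ there is a constant $C$ with the following property. Let $F$ be a distribution supported in $K$, and let $\zeta=\lambda(-\mathbf v,1)$ with $\mathbf v\in V$ and $|\lambda|\ge C$. If*
$$|\hat F(\zeta+\eta)|\le\langle\eta\rangle^N|\hat F(\zeta)|\quad\text{for all }\eta\in\mathbb R^n, \tag{3.8}$$
*then $|\hat F(\zeta)|\le C|\lambda|^{\mu}\,\|e_{-\zeta}\chi TF\|_{-N}$.*

*Proof.* After conjugating $F$ and $W$ if necessary, we may assume $\lambda>0$. If the lemma fails, there are $F_\nu$ and $\zeta_\nu=\lambda_\nu(-v_\nu\omega_\nu,1)$ satisfying (3.8), with
$$\lambda_\nu\to\infty,\qquad v_\nu\omega_\nu\to v\omega\in V,\qquad\hat F_\nu(\zeta_\nu)=1,\qquad\|e_{-\zeta_\nu}\chi TF_\nu\|_{-N}=o(\lambda_\nu^{-\mu}).$$
By (3.8), the distributions $G_\nu=e_{-\zeta_\nu}F_\nu$ are bounded in $H^{-N-n}$. They are supported in $K$, so a subsequence converges in $H^{-N-n-1}$ to some $G$ supported in $K$, with $\hat G(0)=1$. We also pass to the subsequence given by Proposition 3.7. We will show that $G=0$.

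*Step 1: the limit equation.* For $h\in\mathcal D(\mathbb R^n)$, formula (3.2) gives
$$o(\lambda_\nu^{-\mu})=\langle e_{-\zeta_\nu}\chi TF_\nu,h\rangle=\int e^{i\zeta_\nu\cdot\gamma(\mathbf y)}a_\nu(\mathbf y)\,d\mathbf y, \tag{3.9}$$
where
$$a_\nu(\mathbf y)=\langle G_\nu(\cdot+\gamma(\mathbf y)),\,\chi hW(\cdot,\mathbf y)\rangle .$$
The $a_\nu$ converge in $\mathcal D(\{|\mathbf y|\in I\})$ to the function $a$ defined in the same way from $G$.

The last integral in (3.9) equals $\lambda_\nu^{-(n-2)/2}\langle U_\nu,b_\nu\rangle$, with $b_\nu$ defined as follows. For $n=2$ take $b_\nu(y)=a_\nu(y\omega_\nu)$. For $n\ge3$ choose $\kappa\in C^\infty(S^{n-2})$, equal to $1$ near $\omega$, with $\kappa(\sigma)+\kappa(-\sigma)=1$. Then take
$$b_\nu(y)=\lambda_\nu^{(n-2)/2}|y|^{n-2}\int_{S^{n-2}}e^{i\lambda_\nu v_\nu y(1-\omega_\nu\cdot\sigma)}\kappa(\sigma)a_\nu(y\sigma)\,d\sigma. \tag{3.10}$$
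On $\operatorname{supp}\kappa$ the only critical point is $\sigma=\omega_\nu$, and it is nondegenerate. The stationary phase expansion may be differentiated in $y$. It shows that $b_\nu(y)\to c(y)a(y\omega)$ in $\mathcal D(\Omega)$, where
$$c(y)=(2\pi|y|/v)^{(n-2)/2}e^{i\pi(n-2)\operatorname{sgn}(y)/4}\ne0 .$$

Divide (3.9) by $\lambda_\nu^{-(n-2)/2}k_\nu$, which is at least a positive multiple of $\lambda_\nu^{-\mu}$. In the limit we get $\langle U,c(y)a(y\omega)\rangle=0$. Since $h$ is arbitrary, $\chi\,\mathcal LG=0$, where
$$\mathcal LG(z)=\big\langle U(y),\,c(y)W(z,y\omega)\,G(z+\gamma(y\omega))\big\rangle .$$

*Step 2: the form of $\mathcal L$.* The support of $U$ is a nonempty finite set of zeros $t_1<\dots<t_J$ of $\phi'-v$. At $t_j$ the distribution $U$ is a combination of derivatives of the Dirac mass, of exact order $l_j$, say. The equation $(\phi'-v)U=0$ forces $\phi'-v=O(|y-t_j|^{l_j+1})$. With $p_j=\gamma(t_j\omega)$ and $\mathbf e=(\omega,v)$, it follows that
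$$\gamma(y\omega)=p_j+(y-t_j)\mathbf e+O(|y-t_j|^{l_j+2}).$$
Consequently
$$\mathcal LG(z)=\sum_{j=1}^J(P_jG)(z+p_j),\qquad P_j=\sum_{l\le l_j}b_{jl}(z)\,\partial_{\mathbf e}^{\,l}. \tag{3.11}$$
The coefficients are smooth. The leading coefficient of $P_j$ is a nonzero constant times $W(z-p_j,t_j\omega)$, so it never vanishes. Since $\chi=1$ near each $K-p_j$, we have $\mathcal LG=0$ on all of $\mathbb R^n$.

*Step 3: injectivity.* Let $\ell(z)=z'\cdot\omega$, so that $\ell(\mathbf e)=1$ and $\ell(p_j)=t_j$. Let $s$ be the maximum of $\ell$ on $\operatorname{supp}G$.

Suppose that $P_jG=0$ on a half-space $\{\ell>s'\}$. We claim that $G=0$ there. This is clear if $l_j=0$. Otherwise $\mathbf G=(G,\dots,\partial_{\mathbf e}^{\,l_j-1}G)$ solves a first order linear system along $\mathbf e$, which has a smooth fundamental matrix $\Phi$. Then $\partial_{\mathbf e}(\Phi^{-1}\mathbf G)=0$ on the half-space. As $\mathbf G=0$ for large $\ell$, the claim follows.

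The maximum of $\ell$ on the support of the $j$th term of (3.11) is therefore exactly $s-t_j$. On $\{\ell>s-t_2\}$, or on $\mathbb R^n$ if $J=1$, the first term is nonzero and all the others vanish. This contradicts $\mathcal LG=0$. ∎

**Proposition 3.9.** *There is an open cone $\Gamma$ containing $\pm(-\mathbf v_0,1)$ with the following property. For all $N>M\ge0$ there is a constant $C$ such that*
$$|\hat F(\zeta)|\le\sup_\eta\frac{|\hat F(\zeta+\eta)|}{\langle\eta\rangle^{N}}\le C\langle\zeta\rangle^{\mu}\|e_{-\zeta}\chi TF\|_{-N}+C\langle\zeta\rangle^{M-N}\|F\|_{-M} \tag{3.12}$$
*for all $\zeta\in\Gamma$ and all $F\in H^{-M}$ supported in $K$.*

*Proof.* Choose $\Gamma$ and $0<\epsilon<\frac12$ so that $\zeta+\eta$ has slope in $V$ whenever $\zeta\in\Gamma$ and $|\eta|\le\epsilon|\zeta|$.

Since $F$ is supported in $K$, we have $|\hat F(\xi)|\le C\langle\xi\rangle^M\|F\|_{-M}$. This settles the case of bounded $\zeta$, and it shows that the supremum is attained at some $\eta_0$. If $|\eta_0|>\epsilon|\zeta|$, the supremum is at most
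$$C\langle\eta_0\rangle^{M-N}\|F\|_{-M}\le C'\langle\zeta\rangle^{M-N}\|F\|_{-M}.$$

Otherwise put $\zeta_1=\zeta+\eta_0$. By maximality and $\langle\eta_0+\eta\rangle\le\langle\eta_0\rangle\langle\eta\rangle$, condition (3.8) holds at $\zeta_1$. By Lemma 3.8, the supremum is at most
$$C\langle\zeta\rangle^\mu\langle\eta_0\rangle^{-N}\|e_{-\zeta_1}\chi TF\|_{-N}\le C\langle\zeta\rangle^\mu\|e_{-\zeta}\chi TF\|_{-N}.\qquad∎$$

We can now prove (b) and (c). Let $F\in H^{-M}$ be supported in $K$, and put $h=\chi TF$. By (3.2), $h\in H^{-M}$. Suppose that $\mathrm{WF}^{\alpha+\mu}(TF)$ misses $\Sigma_{\mathbf v_0}$. Then $\|h\|_{\alpha+\mu,\Gamma_2}<\infty$ for some open cone $\Gamma_2$ containing $\pm(-\mathbf v_0,1)$.

Let $\Gamma_1\subset\Gamma\cap\Gamma_2$ be a conic neighborhood of these two directions which is closed in $\mathbb R^n\setminus0$. For large $N$, the integral
$$\int_{\Gamma_1}\langle\zeta\rangle^{2(\alpha+\mu)}\langle\xi-\zeta\rangle^{-2N}d\zeta$$
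is $O(\langle\xi\rangle^{2(\alpha+\mu)})$ for all $\xi$, and $O(\langle\xi\rangle^{-2M})$ for $\xi\notin\Gamma_2$. Squaring (3.12) and integrating over $\Gamma_1$ against $\langle\zeta\rangle^{2\alpha}$ therefore gives the stability estimate
$$\|F\|_{\alpha,\Gamma_1}\le C\big(\|\chi TF\|_{\alpha+\mu,\Gamma_2}+\|F\|_{-M}\big). \tag{3.13}$$
This proves (b). If $\mathrm{WF}(TF)$ misses $\Sigma_{\mathbf v_0}$, then one pair $\Gamma_1,\Gamma_2$ serves for all $\alpha$. This proves (c). ∎

### 3.4. Necessity of (a) and proof of Theorem 3.2(iii)

For $G\in\mathcal D(\mathbb R^n)$ and $\zeta=\lambda(-\mathbf v,1)$, put
$$A[\zeta,G](z)=e_{-\zeta}(z)\,T(e_\zeta G)(z)=\int e^{i\lambda(\phi(|\mathbf y|)-\mathbf v\cdot\mathbf y)}W(z,\mathbf y)G(z+\gamma(\mathbf y))\,d\mathbf y. \tag{3.14}$$

**Lemma 3.10.** *Let $G_\nu\to G\ne0$ in $\mathcal D(\mathbb R^n)$. Let $\zeta_\nu=\lambda_\nu(-\mathbf v_\nu,1)$, with $\mathbf v_\nu\to\mathbf v$ and $\lambda_{\nu+1}\ge2\lambda_\nu\ge2$. Suppose that*
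$$\|A[\zeta_\nu,G_\nu]\|_{C^\nu(\{|z|\le\nu\})}<2^{-\nu}\lambda_\nu^{-s_\nu}, \tag{3.15}$$
*where $0\le s_1\le s_2\le\cdots$. Then $F=\sum_\nu e_{\zeta_\nu}G_\nu$ belongs to $\mathcal E'(\mathbb R^n)$, the set $\mathrm{WF}^0(F)$ meets $\Sigma_{\mathbf v}$, and $TF\in H^{s_k}_{\rm loc}$ for every $k$.*

*Proof.* The series converges in $H^{-1}$. Also $\hat F(\zeta_\nu+\eta)\to\hat G(\eta)$ locally uniformly. Hence $\hat F$ is not square integrable on any conic neighborhood of $(-\mathbf v,1)$. For $\chi\in\mathcal D$, $s=s_k$ and large $\nu$,
$$\|\chi T(e_{\zeta_\nu}G_\nu)\|_s\le C\lambda_\nu^s\|\chi A[\zeta_\nu,G_\nu]\|_s\le C2^{-\nu}.$$
Summing over $\nu$ completes the proof. ∎

If (a) fails, choose $\mathbf v_\nu\to\mathbf v$ with $|\mathbf v_\nu|$ outside the range of $|g|$. The phase in (3.14) then has no critical points. So (3.15) holds with $G_\nu=G$ and $s_\nu=\nu$, once $\lambda_\nu$ is large. The resulting $TF$ is smooth, and both (b) and (c) fail. This argument does not use tameness.

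For (iii), use Sard's theorem to choose regular values $\mathbf v_\nu\to\mathbf v$ of $\mathcal G$. All critical points in (3.14) are then nondegenerate. For fixed $\nu$, the left side of (3.15) is therefore $O(\lambda_\nu^{-\mu})$, and we may take any $s_\nu<\mu$ increasing to $\mu$. This completes the proof of Theorem 3.2. ∎

### 3.5. Proof of Theorem 3.3

The necessity of (a) was proved in Section 3.4. Assume (a) for $\mathbf v_0=v_0\omega_0$. Since $g>0$, the zeros $y_j$ of $\phi'-v_0$ are positive. Each bounded interval contains finitely many of them, and there is a sign change at some zero $y_*$. We suppress the distant zeros by an exponential weight.

Given $K$, let $\ell_0(z)=z'\cdot\omega_0-c_0$, where $c_0$ and $D$ are chosen so that $-D<\ell_0<0$ on $K$. Choose $\tau>0$ so small that
$$\beta:=3\tau(y_*+1)<\tfrac12,\qquad\beta+\tau D<\varepsilon .$$
Take $\chi\in\mathcal D(\{\ell_0<0\})$ equal to $1$ near $K-\gamma(y_j\omega_0)$ for all $y_j\le3/\tau$. Take an interval $I\Subset(0,\infty)$ which contains these zeros and the set (3.7), and whose endpoints are not roots. Define $\Omega$ as before. Choose $V$ so small that, for $v\omega\in V$:

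- $\omega\cdot\omega_0\ge\frac34$;
- $\phi'-v$ has finitely many zeros in $\Omega$, all of finite order, and changes sign at one of them in $(0,y_*+1)$;
- $\chi=1$ near $K-\gamma(y\omega)$ for each of these zeros with $y\le2/\tau$.

The operator $T_t=e^{t\ell_0}Te^{-t\ell_0}$ has the form (3.2), with weight $We^{-t\mathbf y\cdot\omega_0}$. We claim that Lemma 3.8 holds for $T_t$, with $\mu+\beta$ in place of $\mu$, uniformly for
$$\tfrac23\tau\log|\lambda|\le t\le2\tau\log|\lambda| .$$
We argue by contradiction as before, now with a sequence $t_\nu$. Two points need to be checked.

First, in (3.10) we take out the factor $e^{-t_\nu y\,\omega_\nu\cdot\omega_0}=\lambda_\nu^{-\tau_\nu y}$, where $\tau/2\le\tau_\nu\le2\tau$. This leaves the additional amplitude $e^{-t_\nu y(\sigma-\omega_\nu)\cdot\omega_0}$. It equals $1$ at $\sigma=\omega_\nu$, and its derivatives there are bounded by powers of $\log\lambda_\nu$. Elsewhere each derivative is $O(\lambda_\nu^{C})$, with $C$ independent of the order. Stationary phase, carried to sufficiently high order, therefore gives the same limit for $b_\nu$.

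Second, $U_\nu$ is replaced by $\tilde U_\nu=\lambda_\nu^{-\tau_\nu y}U_\nu$. This function satisfies (3.6) with $v_\nu$ replaced by the complex number
$$u_\nu=v_\nu-i\tau_\nu\lambda_\nu^{-1}\log\lambda_\nu\longrightarrow v .$$
It has modulus at most $1$ near the zeros, and it is $O(\lambda_\nu^{-\infty})$ as a distribution away from them. Define $k_\nu$ as before, using $\tilde U_\nu$. Theorem 2.3, with $u\in\mathbb C=\mathbb R^2$, then proves (3.5) for $\tilde U_\nu$. For $a$ supported in a fixed compact subset of $\Omega\cap(0,y_*+1)$,
$$|\langle U_\nu,a\rangle|=|\langle\tilde U_\nu,\lambda_\nu^{\tau_\nu y}a\rangle|\le Ck_\nu\lambda_\nu^\beta\|a\|_{C^L}.$$
Lemma 3.5 now gives $k_\nu\ge c\lambda_\nu^{-1/2-\beta}$, so again $\lambda_\nu k_\nu\to\infty$. A subsequence of $\tilde U_\nu/k_\nu$ therefore converges to some $U\ne0$ with $(\phi'-v)U=0$. This limit vanishes for $y>2/\tau$, because $|\tilde U_\nu|\le\lambda_\nu^{-1}$ there. Steps 2 and 3 apply without change, and the claim follows.

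Given a large $\zeta=\lambda(-\mathbf v,1)$, set $t=\tau\log|\lambda|$ and $F_t=e^{t\ell_0}F$. The proof of Proposition 3.9, applied to $F_t$ and $T_t$, gives for $\zeta\in\Gamma$
$$S:=\sup_\eta\frac{|\hat F_t(\zeta+\eta)|}{\langle\eta\rangle^N}\le C\langle\zeta\rangle^{\mu+\beta}\|e_{-\zeta}e^{t\ell_0}\chi TF\|_{-N}+C\langle\zeta\rangle^{M-N}\|F_t\|_{-M}.$$
Since $\ell_0<0$ on $K\cup\operatorname{supp}\chi$, removing $e^{t\ell_0}$ from the two norms costs only powers of $t$. Since $\ell_0>-D$ on $K$,
$$|\hat F(\zeta)|=|\langle e_{-\zeta}F_t,e^{-t\ell_0}\rangle|\le Ce^{tD}S .$$
Thus $|\hat F(\zeta)|$ is bounded by the right side of (3.12) multiplied by $\langle\zeta\rangle^\varepsilon$. The cutoff $\chi$ and the cone $\Gamma$ do not depend on $M$ or $N$. We obtain (3.13) with $\mu+\varepsilon$ in place of $\mu$, and the theorem follows. ∎

### 3.6. Reconstruction without artefacts

We state the result in the coordinates of Section 3.1.

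**Corollary 3.11.** *Let $K\subset\mathbb R^n$ be compact. Let $\mathcal V$ be a compact set of nonzero slopes whose lengths are tame and satisfy (a). There is $\chi\in\mathcal D(\mathbb R^n)$ such that, for each $M\ge0$, there is a linear operator $B$ with the following properties.*

1. *$B:H^{\alpha+\mu}\to H^\alpha$ is bounded for $|\alpha|\le M$.*
2. *If $F\in H^{-M}$ is supported in $K$, then $\mathrm{WF}^M(B\chi TF-F)$ contains no covector with slope in $\mathcal V$.*

*In particular, at these slopes $B\chi TF$ and $F$ have the same Sobolev wavefront sets of all orders up to $M$.*

*Proof.* Cover the slopes in $\mathcal V$ by finitely many cones from Proposition 3.9. Let $\Gamma$ be their union, and let $\chi=1$ on the supports of the corresponding cutoffs. Then (3.12) holds on $\Gamma$. Take $N=2M+n$. By the Hahn–Banach theorem, for each $\zeta\in\Gamma$ there are linear functionals $b_\zeta$ on $H^{-N}$ and $s_\zeta$ on $H^{-M}$ with
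$$|b_\zeta(h)|\le C\langle\zeta\rangle^\mu\|e_{-\zeta}h\|_{-N},\qquad|s_\zeta(F)|\le C\langle\zeta\rangle^{M-N}\|F\|_{-M},$$
such that $\hat F(\zeta)=b_\zeta(\chi TF)+s_\zeta(F)$ whenever $F$ is supported in $K$.

Let $\psi=1$ near $K$ be a test function supported in an open cube of side $L$. With $\Lambda=(2\pi/L)\mathbb Z^n$, we have $F=L^{-n}\psi\sum_{\zeta\in\Lambda}\hat F(\zeta)e_\zeta$. Define
$$Bh=L^{-n}\psi\sum_{\zeta\in\Lambda\cap\Gamma}b_\zeta(h)e_\zeta .$$
For $|\alpha|\le M$,
$$\|Bh\|_\alpha^2\le C\int|\hat h(\xi)|^2\sum_{\zeta\in\Lambda}\langle\zeta\rangle^{2(\alpha+\mu)}\langle\xi-\zeta\rangle^{-2N}d\xi\le C\|h\|_{\alpha+\mu}^2 .$$
Moreover,
$$F-B\chi TF=L^{-n}\psi\sum_{\Lambda\cap\Gamma}s_\zeta(F)e_\zeta+L^{-n}\psi\sum_{\Lambda\setminus\Gamma}\hat F(\zeta)e_\zeta .$$
The first term belongs to $H^M$, and the second has no wavefront directions in $\Gamma$. ∎

## 4. Examples and counterexamples

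**Example 4.1** (injective $g$: no immersion needed). If $g$ is positive and injective, then it is strictly monotone and its range is open. Every level is tame, so (b) holds at every visible slope. This includes the CST and BST profiles. It also includes profiles for which $\Pi_L$ is injective but drops rank, even to infinite order.

**Example 4.2** (sinusoidal and polynomial profiles: no loss). Suppose that $q$ is real analytic on $(0,\infty)$, that $g(r)\to\infty$ as $r\to0$, and that $g(r)\to0$ as $r\to\infty$. Then every level $v>0$ is tame and satisfies (a). So (b) and Corollary 3.11 apply to all covectors with $\xi'\ne0$ and $\xi_n\ne0$.

These conditions hold for every polynomial satisfying (3.1). They also hold for
$$q_S(r)=(1+\epsilon)r+\sin r,\qquad\epsilon>0,$$
which violates the Bolker assumption [15, Example 4.3]. The artefacts found there by filtered backprojection can therefore be removed in the sense of Corollary 3.11, with no loss of derivatives.

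The remaining examples are counterexamples. They use the unweighted transform $R$, in any dimension $n\geq2$, and a fixed unit vector $\omega$ as the slope. In both, $q=e^\phi$ with
$$\phi=\phi_0+\sum_\nu\beta_\nu,\qquad\|\beta_\nu\|_{C^\nu}\le2^{-\nu},$$
where the $\beta_\nu\in\mathcal D((\frac12,\infty))$ have disjoint supports. We take $g_0=\phi_0'$ equal to $1/r$ near $0$, so that (3.1) holds.

For fixed $\zeta_\nu$ and $G_\nu$, the left side of (3.15) is continuous under perturbations of $\phi$ which are small in $C^1$. We may therefore proceed by induction. At stage $\nu$ it suffices to achieve (3.15) for $\phi_0+\beta_1+\dots+\beta_\nu$, with $\lambda_\nu$ arbitrarily large and $\beta_\nu$ arbitrarily small in $C^\nu$. The later terms are taken so small that this strict inequality survives in the limit. Lemma 3.10 then supplies $f$.

**Example 4.3** (one flat root: recovery fails). *There is a profile with $g>0$ for which $g-1$ has exactly one zero and changes sign there, and there is $f\in\mathcal E'(X)$ such that $\mathrm{WF}^0(f)$ meets $\Sigma_\omega$ but $Rf\in C^\infty(Y)$.*

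*Proof.* Let $m_\nu=2\nu+2$. Take disjoint closed intervals $I_\nu\subset(1,2)$, with midpoints $r_\nu$, which shrink to the point $1$. Choose $g_0$ positive and strictly decreasing, with $g_0(1)=1$, such that
$$\phi_0(r)=\phi_0(r_\nu)+v_\nu(r-r_\nu)-c_\nu(r-r_\nu)^{m_\nu}\quad\text{on }I_\nu,\qquad c_\nu>0 .$$
To do so, let $-g_0'=h_0+\sum c_\nu h_\nu$ near $[1,2]$. Here $h_0\ge0$ is small and smooth, and it vanishes exactly on $\{1\}\cup\bigcup I_\nu$. Each $h_\nu\ge0$ is a test function equal to $m_\nu(m_\nu-1)(r-r_\nu)^{m_\nu-2}$ on $I_\nu$ and to $0$ on the other intervals. The $c_\nu$ are small and decrease sufficiently fast. Note that $v_\nu=g_0(r_\nu)\to1$.

At stage $\nu$ put $m=m_\nu$ and $L=m(\nu+1)$, and let $\theta$ be given by Lemma A.1. For large $\lambda$ put $\delta=(c_\nu\lambda)^{-1/m}$ and
$$\beta_\nu(r_\nu+\delta y)=-\lambda^{-1}\big(\theta(y)-y^m\big).$$
As $\lambda\to\infty$, the support of $\beta_\nu$ shrinks to $r_\nu$, and $\|\beta_\nu\|_{C^\nu}=O(\lambda^{-1+\nu/m})\to0$. For large $\lambda$ the perturbed $g$ maps $I_\nu$ into $g_0(I_\nu)$. Hence $g$ stays positive and $r=1$ remains the only zero of $g-1$. Also, before stage $\nu$ the value $v_\nu$ is taken only at $r_\nu$.

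Fix $G_\nu=G\ne0$, and consider (3.14) with $\zeta=\lambda(-v_\nu\omega,1)$. Insert a radial cutoff which is supported in $I_\nu$ and equals $1$ near $r_\nu$. The complementary part does not involve $\beta_\nu$ and has no critical points, so it is $O(\lambda^{-\infty})$. In the localized part, apply stationary phase on the sphere as in (3.10), treating the values $\phi(r)$ and $\phi'(r)$ as parameters. The result is
$$\lambda^{-(n-2)/2}\sum_\pm\int e^{i\lambda(\phi(r)\pm v_\nu r)}a_\pm\big(z,r,\phi(r),\phi'(r);\lambda\big)\,dr,$$
where the functions $a_\pm(\,\cdot\,;\lambda)$ are bounded in $C^\infty$ and vanish for $r\notin I_\nu$.

In the term with the plus sign, $\phi'+v_\nu\ge v_\nu$. Each integration by parts gains a factor $(\lambda\delta)^{-1}$, so this term is $O(\lambda^{-\infty})$.

In the other term put $r=r_\nu+\delta y$. Up to a constant of modulus one, the integral becomes
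$$\delta\int e^{-i\theta(y)}\,a\big(z,\delta y,\delta^m\theta(y),\delta^{m-1}\theta'(y);\lambda\big)\,dy,$$
with $a(\,\cdot\,;\lambda)$ bounded in $C^\infty$ and compactly supported in its second argument. Expand the amplitude in powers of $\delta$, holding the last argument fixed. For $k<L$, the coefficient of $\delta^k$ is a polynomial in $(y,\theta,\theta')$ of degree at most $k$. By Lemma A.1 these terms contribute nothing.

For large $|y|$ the amplitude is a test function of $\delta y$. The Taylor remainder and each of its $y$-derivatives are therefore $O(\delta^L\langle y\rangle^L)$. Integrating by parts for large $|y|$, we see that the remainder contributes $O(\delta^L)=O(\lambda^{-\nu-1})$.

The same estimates hold for derivatives in $z$. So (3.15) holds with $s_\nu=\nu$ for large $\lambda$. ∎

**Example 4.4** (infinitely many folds: the endpoint fails). *There is a profile with $g>0$ for which $g-1$ has a simple zero at $r=1$, double zeros at $r=2,3,\dots$, and no other zeros, and there is $f\in\mathcal E'(X)$ such that $\mathrm{WF}^0(f)$ meets $\Sigma_\omega$ but $Rf\in H^\mu_{\rm loc}(Y)$.*

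*Proof.* Choose $g_0>0$ with the following properties:

- $g_0>1$ on $(0,1)$, $g_0(1)=1$ and $g_0'(1)=-1$;
- $g_0(r)=1-(r-j)^2$ near each integer $j\ge2$, and $g_0<1$ at all non-integer $r>1$;
- $\int_j^{j+1}g_0\,dr=\frac12$ for all $j\ge1$.

Normalize $\phi_0(1)=\frac12$. Each $\beta_\nu$ will vanish near the integers, so $\gamma(j\omega)=jp$ with $p=(\omega,\frac12)$. Let $\rho_v(z)=(1+v^2e^{2z_n})^{1/2}$. By (3.2), $W(z,\mathbf y)=\rho_{g(|\mathbf y|)}(z+\gamma(\mathbf y))$.

Fix $0\ne\Psi\in\mathcal D(\mathbb R^n)$. At stage $\nu$ take a large number $\Lambda\geq\nu$ and put
$$G_\nu=\rho_1^{-1}\big(\Psi-\Lambda^{-1}\Psi(\cdot-p)\big).$$
The following locally finite sum telescopes:
$$\sum_{j\ge1}\Lambda^{j-1}(\rho_1G_\nu)(z+jp)=-\Lambda^{-1}\Psi(z). \tag{4.1}$$

There is an integer $J$ such that, for $|z|\le\nu$, only radii less than $J$ contribute to (3.14) and (4.1). Let $v=v_\nu=1-\epsilon^2$, where $\epsilon<1/\nu$ is small, and take $\zeta=\lambda(-v\omega,1)$. The critical points with radius at most $J+\frac12$ are the points $r\omega$ with
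$$r=r_*=1+O(\epsilon^2)\qquad\text{or}\qquad r=j\pm\epsilon,\quad 2\le j\le J .$$
All are nondegenerate. Each contributes to $(\lambda/2\pi)^\mu A[\zeta,G_\nu](z)$ the amount
$$e^{i\vartheta_r}(r/v)^{(n-2)/2}|g'(r)|^{-1/2}(\rho_vG_\nu)(z+\gamma(r\omega))+O(\lambda^{-1}),$$
where $\vartheta_r$ is real and independent of $z$.

Take $\beta_\nu=\lambda^{-1}\sum t_r\kappa_r$, with the sum over $r=j\pm\epsilon$. Here $t_r\in[0,2\pi]$, and $\kappa_r$ is a cutoff equal to $1$ near $r$ and supported within $\epsilon/2$ of $r$. The factor $e^{i\lambda\beta_\nu}$ is bounded in $C^\infty$. So this perturbation adds $t_r$ to $\vartheta_r$ and otherwise changes only the $O(\lambda^{-1})$ terms.

We have $|g'(j\pm\epsilon)|=2\epsilon$. For small $\epsilon$ we can therefore choose the $t_r$ so that, modulo $2\pi$,
$$\vartheta_{j\pm\epsilon}=\vartheta_{r_*}\pm\sigma_j,\qquad\text{where}\quad2(2\epsilon)^{-1/2}j^{(n-2)/2}\cos\sigma_j=\Lambda^{j-1}.$$
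Adding the contributions and using (4.1), we find
$$(\lambda/2\pi)^\mu A[\zeta,G_\nu]=-e^{i\vartheta_{r_*}}\Lambda^{-1}\Psi+O(\epsilon^{1/2})+O_\epsilon(\lambda^{-1})$$
in $C^\nu(\{|z|\le\nu\})$. Choose first $\Lambda$ large, then $\epsilon$ small, and then $\lambda$ large. This gives (3.15) with $s_\nu=\mu$.

For small $\epsilon$ the support of $\beta_\nu$ avoids the earlier supports, and for large $\lambda$ we still have $g<1$ on it. The derivatives of $g$ at the integers are unchanged. So the zeros of $g-1$ are as stated. ∎

## 5. Conclusions and further work

For compactly supported distributions, the generalized cone transform recovers singularities far beyond the Bolker assumption. At a tame level, recovery is possible exactly in the interior of the visible set, and it holds with the optimal order $(n-1)/2$. Examples 4.3 and 4.4 show that neither of the two requirements in Definition 3.1 can be omitted.

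We have not treated roots which accumulate at the vertex, or vertical covectors, which are visible only if $q'$ has a zero. The operator in Corollary 3.11 comes from the Hahn–Banach theorem, and an explicit version would be needed for computation. It would also be of interest to extend Theorem 3.2 to the geometries of [2, 14] and to the full family of Bragg curves in [11].

## Appendix A. A phase with vanishing moments

The construction below adds a rapid resonant oscillation to the phase, in the spirit of convex integration. Integrals over unbounded sets are oscillatory integrals, defined by integration by parts for large $|y|$.

**Lemma A.1.** *For every even $m\ge2$ and every $L\in\mathbb N$, there is a real $\theta\in C^\infty(\mathbb R)$, equal to $y^m$ for large $|y|$, such that*
$$\int e^{\pm i\theta(y)}P\big(y,\theta(y),\theta'(y)\big)\,dy=0$$
*for all polynomials $P$ of degree at most $L$.*

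*Proof.* By conjugation it suffices to treat the plus sign. We will find $k>0$ and a real smooth function $\vartheta$, equal to $y^m$ outside $(1,2)$, such that
$$\int e^{ik\vartheta}P(y,\vartheta,\vartheta')\,dy=0\qquad\text{whenever }\deg P\le L. \tag{A.1}$$
Then $\theta(y)=k\vartheta(k^{-1/m}y)$ has the required properties.

Let $\mathcal P$ be the complex span of the monomials $y^jt^ap^l$ of degree at most $L$ with $l\ne1$. It is enough to prove (A.1) for $P\in\mathcal P$. Indeed, $\vartheta^a\vartheta'e^{ik\vartheta}=(Q(\vartheta)e^{ik\vartheta})'$ for a polynomial $Q$ of degree $a$, so integration by parts reduces the case $l=1$ to the case $l=0$.

Choose a smooth $\Theta$, equal to $y^m$ outside $(1,2)$, with $\Theta'>0$ on $[1,2]$. We also require that $\Theta=c_0+c_1(e^y+e^{\sqrt2y})$ on some subinterval, with $c_1>0$. The functions $y$, $e^y$ and $e^{\sqrt2y}$ are algebraically independent. Hence $(y,\Theta,\Theta')$ satisfies no nontrivial polynomial relation on $(1,2)$.

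For complex valued $b\in\mathcal D((1,2))$, put
$$\vartheta=\Theta+k^{-1}\operatorname{Re}\big(be^{-ik\Theta}\big).$$
Let $\mathcal M_k(b)\in\mathcal P^*$ be the functional on the left of (A.1). As $k\to\infty$, the integral over $\mathbb R\setminus[1,2]$ tends to zero. On $[1,2]$ the integrand is, up to $O(k^{-1})$, a smooth function of $y$ and $s=k\Theta(y)$ which is periodic in $s$. Since $\Theta'>0$, only its mean in $s$ survives. Thus $\mathcal M_k(b)\to\mathcal M(b)$, where
$$\mathcal M(b)(P)=\frac1{2\pi}\int_1^2\!\!\int_0^{2\pi}e^{is+i\operatorname{Re}(be^{-is})}\,P\Big(y,\Theta,\Theta'\big(1+\operatorname{Im}(be^{-is})\big)\Big)\,ds\,dy .$$
The convergence is uniform for $b$ in a bounded subset of any finite dimensional space.

We have $\mathcal M(0)=0$, and the derivative of $\mathcal M$ at $0$ is the complex linear map $D$ given by
$$(Db)(P)=\frac i2\int_1^2b\,\big(P-p\,\partial_pP\big)(y,\Theta,\Theta')\,dy .$$
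The map $P\mapsto P-p\,\partial_pP$ multiplies $y^jt^ap^l$ by $1-l$, so it is injective on $\mathcal P$. By the choice of $\Theta$, no nonzero $P\in\mathcal P$ is annihilated by all $Db$. So $D$ is onto $\mathcal P^*$.

Restrict $b$ to a finite dimensional subspace on which $D$ is an isomorphism. There $b-D^{-1}\mathcal M(b)=O(|b|^2)$. For large $k$, the continuous map $b\mapsto b-D^{-1}\mathcal M_k(b)$ therefore sends a small fixed closed ball into itself. By Brouwer's theorem it has a fixed point $b$, and then $\mathcal M_k(b)=0$. This is (A.1). ∎
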